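\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,centering,left=3.0cm,right=3.0cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\Gamma}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tE}{\widetilde{E}}

\title[Higher differentials in boundary cohomology]{Higher Differentials in the Boundary Cohomology of $\Sp_{2g}(\Z)$}
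\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cohomology of the Borel--Serre boundary is the abutment of a spectral sequence built from parabolic subgroups. We show that for $\Sp_{2g}(\Z)$, with coefficients in a nontrivial even symmetric power, each of $d_1,\dots,d_{g-1}$ is nonzero, so that it degenerates as late as its shape allows. Degeneration at $E_2$ fails for some highest weight for every simple Chevalley group of rank at least three. It holds for all congruence groups when the highest weight is regular.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected semisimple group over $\Q$ of $\Q$-rank $\ell$, with symmetric space $X$. Fix an arithmetic subgroup $\G\subset G(\Q)$ and a finite dimensional representation $V$ of $G$, and put $S_\G=\G\backslash X$. The boundary $\partial S_\G$ of the Borel--Serre compactification \cite{BS} appears in the exact sequence
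\[
\cdots\to H^n_c(S_\G,V)\to H^n(\G,V)\to H^n(\partial S_\G,V)\to H^{n+1}_c(S_\G,V)\to\cdots .
\]
Its faces are indexed by the $\G$-conjugacy classes of proper parabolic $\Q$-subgroups $P$. The covering by closed faces gives a spectral sequence
\begin{equation}\label{eq:ss}
E_1^{p,q}(\G,V)=\bigoplus_{\mathrm{prk}(P)=p+1}H^q(\G\cap P,V)\ \Longrightarrow\ H^{p+q}(\partial S_\G,V),
\end{equation}
where $\mathrm{prk}$ is the parabolic rank. It has $\ell$ columns, so $d_r=0$ for $r\geq \ell$.

This spectral sequence is the starting point of Harder's approach to Eisenstein cohomology \cite{Ha90}. Kostant's theorem expresses its first page in terms of Levi subgroups, and $d_1$ is a sum of restriction maps. For $\ell\leq 2$ there are no other differentials, which is what makes computations such as \cite{BHHM} possible. Harris and Zucker \cite{HZ} call \eqref{eq:ss} the nerve spectral sequence, and prove that for Shimura varieties it is a spectral sequence of mixed Hodge structures.

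Much less is known about the higher differentials. Harder's note \cite{Ha23} concerns the differential $d_2$ that ends in the last column, for Chevalley groups over $\Z$. Horozov \cite{Ho} tabulates $E_\infty$ for $\GL_4(\Z)$ and points out that degeneration at $E_2$ is not automatic. For $\SL_4(\Z)$ with trivial coefficients a nonzero $d_2$ is forced by a computation of Lee and Szczarba \cite{LS}; we include the argument, but do not claim this case as new. To our knowledge, no nonzero $d_r$ with $r\geq3$ has been found for any group, and it has not been known whether \eqref{eq:ss} degenerates at a page independent of the rank.

In this article we show that it does not, and that the trivial bound is attained in every rank, by Siegel modular varieties. We also determine the Chevalley groups for which \eqref{eq:ss} always degenerates at $E_2$.

The differentials come from ghost classes, that is, classes in $H^\bullet(\G,V)$ that vanish on each face but not on the whole boundary. These were introduced by Borel \cite{Bo}. Ghost classes given by invariant forms were studied by Franke \cite{Fr08}, and the case of $\mathrm{GSp}_4$, where Kewenig and Rieband had found one in degree two, by Moya Giusti \cite{MG}. We prove that products of Chern classes of the Hodge bundle give ghost classes in every step of the filtration defined by \eqref{eq:ss}. The proof uses patched connections, in the spirit of Goresky and Pardon \cite{GP}, and Poincar\'e duality. We then move these classes from a Levi subgroup to the boundary of a larger group. The two maps used for this are chain level versions of the product and coproduct on Steinberg modules, for which see \cite{Re,AMP} and, in the symplectic setting, \cite{PP}.

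\subsection{Main results}
We prove the following.
\begin{itemize}
\item Theorem~\ref{thm:siegel}: for $\Sp_{2g}(\Z)$ and $V=\Sym^k\Q^{2g}$ with $k>0$ even, $d_r\neq0$ for all $1\leq r\leq g-1$. The same holds with trivial coefficients at every level $N\geq2$. With trivial coefficients at level one it holds for $1\leq r\leq g-3$.
\item Theorem~\ref{thm:chev}: for a simple, simply connected Chevalley group $G$, the spectral sequence of $G(\Z)$ degenerates at $E_2$ for all highest weights if and only if $G$ has rank at most two.
\item Theorem~\ref{thm:regular}: for any $G$, any congruence subgroup and any regular highest weight, the spectral sequence degenerates at $E_2$.
\end{itemize}
The last statement is deduced from the work of Franke \cite{Fr98} and may be known to experts. We do not determine the last nonzero differential for $\SL_n(\Z)$.

\subsection{Overview of the article}
Section~\ref{sec:prelim} rewrites \eqref{eq:ss} in terms of the building and collects facts about the Hodge bundle. The ghost classes are constructed in Section~\ref{sec:ghost}, and Section~\ref{sec:levi} compares a group with its Levi subgroups. Section~\ref{sec:diff} treats the examples case by case and ends with Theorems~\ref{thm:siegel} and~\ref{thm:chev}. Regular weights are the subject of Section~\ref{sec:regular}, the only place where automorphic forms are used.

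\section{Preliminaries}\label{sec:prelim}

All coefficients are in characteristic zero, and are rational if omitted. Parabolic subgroups are defined over $\Q$, and the whole group counts as one. For an algebraic subgroup $H$ we write $\G_H=\G\cap H(\Q)$.

\subsection{The building}
We allow $G$ to be connected reductive, in order to include Levi subgroups. A parabolic subgroup $Q$ has unipotent radical $N_Q$ and Levi quotient $M_Q$. Let $A_Q$ be the maximal split central torus of $M_Q$, and put $\fa_Q=X_*(A_Q)\otimes\R$.

The vector building $\cB(G)$ is the union of the apartments $X_*(S)\otimes\R$, where $S$ runs over the maximal split tori; see \cite{CLT}. It is the product of $\fa_G$ with the cone over the Tits building $T$. It has one facet $c_Q$ for each $Q$, which is an open cone in $\fa_Q$ and is fixed pointwise by $Q(\Q)$. Let $C_p(G)$ be the direct sum of the orientation groups of the facets of dimension $p$. With the usual boundary maps, $C_\bullet(G)$ is a shift of the augmented simplicial chain complex of $T$.

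\subsection{The augmented spectral sequence}
Let $B_q(\G)=\Z[\G^{q+1}]$ be the homogeneous bar resolution, and put
\[
K^{p,q}(\G,V)=\Hom_\G\bigl(C_p(G)\otimes B_q(\G),V\bigr).
\]
The filtration of this double complex by $p$ gives the \emph{augmented spectral sequence}
\[
\tE_1^{p,q}(\G,V)=\bigoplus_{Q \bmod \G,\ \dim\fa_Q=p}H^q(\G_Q,V).
\]
We view an element of this page as a $\G$-equivariant family of classes $x_Q\in H^q(\G_Q,V)$, indexed by oriented facets and changing sign with the orientation. By transfer, the spectral sequence of $\G$ is a direct summand of that of any subgroup of finite index.

Suppose that $G$ is semisimple. The boundary of the Borel--Serre enlargement of $X$ is covered by the closed faces of the maximal proper parabolic subgroups. Their nonempty intersections are contractible and their nerve is $T$ \cite{BS}. Hence $H^\bullet(\partial S_\G,V)$ is the equivariant cohomology $H^\bullet_\G(T,V)$, and \eqref{eq:ss} comes from the filtration of $T$ by its skeleta $T^{(p)}$. In other words, \eqref{eq:ss} is the spectral sequence of the subcomplex $K^{\geq1}$, with column $p+1$ renamed $p$. The additional column is $\tE_1^{0,q}=H^q(\G,V)$, and $\tE$ converges to $H_c^\bullet(S_\G,V)$.

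\subsection{Depth}
Keep $G$ semisimple, and put $T^{(-1)}=\emptyset$. We say that $y\in H^\bullet(\G,V)$ has \emph{depth} $s$ if it is zero in $H^\bullet_\G(T^{(s-1)},V)$ and nonzero in $H^\bullet_\G(T^{(s)},V)$. The ghost classes are the classes of positive depth.

\begin{lem}\label{lem:depth}
If $y$ has depth $s$, then $y\in\tE_1^{0,\bullet}$ survives to $\tE_{s+1}$ and $d_{s+1}y\neq0$.
\end{lem}

\begin{proof}
The class $y$ survives to $\tE_r$ exactly when it lifts to the cohomology of $K/K^{\geq r}$. The obstruction to such a lift is the image of $y$ in $H^\bullet_\G(T^{(r-2)},V)$. Apply this with $r=s+1$ and $r=s+2$.
\end{proof}

\subsection{The Hodge bundle}
Let $m\geq1$ and let $\G\subset\Sp_{2m}(\Z)$ have finite index. Let $\lambda_i\in H^{2i}(\G)$ be the Chern classes of the Hodge bundle. Up to sign, they are the Chern classes of the complex vector bundle $\cE$ of rank $m$ obtained by choosing a compatible complex structure on the flat symplectic bundle with fibre $\R^{2m}$. We need three facts.
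\begin{enumerate}
\item[(H1)] $\lambda_m=0$. Indeed, $\pm\lambda_m$ is the Euler class of a flat bundle with holonomy in $\SL_{2m}(\Z)$, and this vanishes rationally by Sullivan's theorem \cite{Su}.
\item[(H2)] Let $u\subset\Q^{2m}$ be a line with stabilizer $\G_u$. Then $\lambda_i|_{\G_u}$ is the pullback of $\lambda_i$ under the map $\G_u\to\Sp_{2m-2}(\Z)$ given by $u^\perp/u$. This is because $\cE$ splits as the sum of the bundle attached to $u^\perp/u$ and a flat line bundle with holonomy $\pm1$.
\item[(H3)] Let $\G$ be a principal congruence subgroup of level at least $3$. Choose a smooth projective toroidal compactification $\overline{S}$ of $S_\G$ whose boundary $D$ has simple normal crossings, and let $\overline\lambda_i$ be the Chern classes of the canonically extended Hodge bundle. Then $\int_{\overline S}\overline\lambda_1\cdots\overline\lambda_m\neq0$ by the proportionality theorem \cite{Mu,vdG}, and $\overline\lambda_m$ is rationally zero on each component of $D$ \cite{vdG,CMOP}.
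\end{enumerate}

\section{Ghost classes of \texorpdfstring{$\Sp_{2m}(\Z)$}{Sp(2m,Z)}}\label{sec:ghost}

In this section $\G\subset\Sp_{2m}(\Z)$ has finite index. The simplices of $T$ are the flags of nonzero isotropic subspaces of $\Q^{2m}$, so $\dim T=m-1$. Let $T_{\geq a}$ and $T_{\leq a}$ be the full subcomplexes on the subspaces of dimension at least $a$ and at most $a$, respectively. For $0\leq s\leq m-1$ put
\[
\kappa_{m,s}=\lambda_{m-1}\lambda_{m-2}\cdots\lambda_{m-s}\in H^{s(2m-s-1)}(\G),\qquad \kappa_{m,0}=1 .
\]

\subsection{Vanishing on a part of the boundary}

\begin{lem}\label{lem:vanish}
If $i>m-a$, then $\lambda_i$ is zero in $H^{2i}_\G(T_{\geq a})$.
\end{lem}

\begin{proof}
A rational class vanishes if it vanishes on all finite subcomplexes, and a finite complex has the homotopy type of a manifold. So it suffices to pull back along a map $Y\to E\G\times_\G T_{\geq a}$ from a smooth manifold $Y$.

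For $a\leq d\leq m$, let $Y_d\subset Y$ be the open set where the barycentric coordinate of the vertex of dimension $d$ is positive. These sets cover $Y$. On $Y_d$ that vertex defines an isotropic local subsystem $\cU_d$ of rank $d$ of the flat symplectic bundle. For $d<d'$ we have $\cU_d\subset\cU_{d'}$ on $Y_d\cap Y_{d'}$.

Since $\cU_d$ is isotropic, the map $\cU_d\otimes\C\to\cE$ is injective on fibres. Hence $\cE|_{Y_d}$ has a connection $\nabla_d$ for which the sections of $\cU_d$ are horizontal. Put $\nabla=\sum_d f_d\nabla_d$, where $(f_d)$ is a partition of unity subordinate to $(Y_d)$.

Given $y\in Y$, let $d$ be the least index with $y\in\operatorname{supp}f_d$. Near $y$, the sections of $\cU_d$ are horizontal for every $\nabla_{d'}$ that occurs in the sum, and so for $\nabla$. In a frame beginning with a basis of $\cU_d$, the curvature matrix therefore has $d\geq a$ zero columns. The $i$-th Chern form is a multiple of the sum of its principal minors of size $i$, and these vanish for $i>m-a$.
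\end{proof}

\subsection{Nonvanishing on the whole boundary}

\begin{lem}\label{lem:nonzero}
The class $\kappa_{m,m-1}=\lambda_1\cdots\lambda_{m-1}$ is nonzero in $H^\bullet_\G(T)$.
\end{lem}

\begin{proof}
By transfer the statement does not depend on $\G$, so we take $\G$ as in (H3). A class on $\overline S$ that vanishes on each component of $D$ vanishes on $D$ \cite[Proposition 8.2.7]{De}. Thus $\overline\lambda_m$ comes from a class $c\in H^{2m}_c(S_\G)$, and
\[
\int_{S_\G}\kappa_{m,m-1}\cup c=\int_{\overline S}\overline\lambda_1\cdots\overline\lambda_m\neq0 .
\]
If $\kappa_{m,m-1}$ vanished on $\partial S_\G$, it would come from a class $c'\in H_c^\bullet(S_\G)$. The integral would then equal $\int c'\cup c=\int c'\cup\lambda_m$, which is zero by (H1).
\end{proof}

\subsection{The depth of the classes \texorpdfstring{$\kappa_{m,s}$}{kappa}}

\begin{prop}\label{prop:ghost}
For $0\leq s\leq m-1$, the class $\kappa_{m,s}$ has depth $s$. Consequently, for $1\leq r\leq m$, the class $\kappa_{m,r-1}$ survives to $\tE_r(\G,\Q)$ and $d_r\kappa_{m,r-1}\neq0$.
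\end{prop}

\begin{proof}
We first show that $\kappa_{m,s}$ vanishes on $T^{(s-1)}$, by induction on $s$. There is nothing to prove for $s=0$, so let $s\geq1$ and hence $m\geq2$.

The link of a line $u$ in $T$ is the building $T_u$ of $\Sp(u^\perp/u)$, and the closed star of $u$ is the cone $u*T_u$. A simplex that is not in $T_{\geq2}$ has exactly one line among its vertices. By excision,
\[
H^\bullet_\G(T,T_{\geq2})=\bigoplus_{u\bmod\G}H^\bullet_{\G_u}(u*T_u,\,T_u).
\]
By Lemma~\ref{lem:vanish}, the image of $\lambda_{m-1}$ in $H_\G^\bullet(T)$ lifts to an element $\xi=(\xi_u)$ of this group. The image of $\xi_u$ in $H^\bullet_{\G_u}(u*T_u)=H^\bullet(\G_u)$ is $\lambda_{m-1}|_{\G_u}$. This is zero by (H2) and by (H1) in genus $m-1$. Therefore $\xi_u=\delta\eta_u$ for some $\eta_u\in H^\bullet_{\G_u}(T_u)$, where $\delta$ is the connecting map.

It follows that $\kappa_{m,s}$ lifts to $\xi\cdot\lambda_{m-2}\cdots\lambda_{m-s}$, whose components are $\delta(\eta_u\cdot\kappa_{m-1,s-1})$ by (H2). Restrict this relative class to the pair $(T^{(s-1)},T^{(s-1)}\cap T_{\geq2})$. Its components become
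\[
\delta\Bigl((\eta_u\cdot\kappa_{m-1,s-1})\big|_{T_u^{(s-2)}}\Bigr)\in H^\bullet_{\G_u}\bigl(u*T_u^{(s-2)},\,T_u^{(s-2)}\bigr).
\]
These vanish by the induction hypothesis for $\Sp_{2m-2}(\Z)$, pulled back to $\G_u$. So $\kappa_{m,s}$ vanishes on $T^{(s-1)}$.

Now suppose that $\kappa_{m,s}$ vanishes on $T^{(s)}$. For $s=m-1$ this contradicts Lemma~\ref{lem:nonzero}, so let $s\leq m-2$. The open sets $T\setminus T_{\geq s+2}$ and $T\setminus T_{\leq s+1}$ cover $T$. They deformation retract equivariantly onto $T_{\leq s+1}$ and $T_{\geq s+2}$, respectively. The class $\kappa_{m,s}$ vanishes on the first, because $T_{\leq s+1}\subset T^{(s)}$. The class $\lambda_{m-s-1}$ vanishes on the second, by Lemma~\ref{lem:vanish}. Hence their product $\kappa_{m,s+1}$ vanishes on $T$, and so does its multiple $\kappa_{m,m-1}$. This again contradicts Lemma~\ref{lem:nonzero}.

The last assertion follows from Lemma~\ref{lem:depth}.
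\end{proof}

\section{Comparison with Levi subgroups}\label{sec:levi}

The differentials of Proposition~\ref{prop:ghost} start in the column that is missing from \eqref{eq:ss}. They appear in \eqref{eq:ss} once $\Sp_{2m}$ is a factor of a proper Levi subgroup.

Let $G$ be semisimple, and let $P=MN_P$ be a Levi decomposition of a proper parabolic subgroup. Let $A$ be the maximal split central torus of $M$. We assume that $\G_P=\G_M\G_{N_P}$. This holds for the standard parabolic subgroups of a Chevalley group when $\G$ is $G(\Z)$ or a principal congruence subgroup.

\subsection{Two chain maps}
The facets $c_Q$ with $Q\not\subset P$ span a subcomplex of $C_\bullet(G)$, with quotient $C_\bullet(M)$. This gives a $P(\Q)$-equivariant chain map
\[
\pi\colon C_\bullet(G)\to C_\bullet(M),\qquad \pi(c_Q)=\begin{cases}c_{Q\cap M},&Q\subset P,\\ 0,&\text{otherwise}.\end{cases}
\]
In the other direction, $\cB(M)$ is the union of the apartments of $\cB(G)$ whose tori contain $A$. Each facet of $\cB(M)$ is cut into finitely many facets of $\cB(G)$ by the remaining root hyperplanes. Subdivision gives an $M(\Q)$-equivariant chain map
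\[
\sigma\colon C_\bullet(M)\to C_\bullet(G),\qquad \sigma(c_R)=\sum_{Q\in\mathcal F(R)}c_Q .
\]
Here $\mathcal F(R)$ is the set of parabolic subgroups $Q$ of $G$ that satisfy $Q\cap M=R$ and have a Levi subgroup in common with $R$. The facets are oriented through $\fa_Q=\fa_R$. Every member of $\mathcal F(R)$ contains $A$, and the only one contained in $P$ is $RN_P$.

\subsection{The induced maps of spectral sequences}
Let $V_0$ be a $\G_M$-module, viewed also as a $\G_P$-module. Suppose given a $\G_P$-map $\iota\colon V_0\to V$ and a $\G_M$-map $\varphi\colon V\to V_0$. By choosing representatives for $\G_P\backslash\G$, extend the projection $\G_P\to\G_M$ to a $\G_P$-equivariant map of sets $\G\to\G_M$. It induces a chain map $\theta\colon B_\bullet(\G)\to B_\bullet(\G_M)$. Define
\begin{align*}
J&\colon K(\G_M,V_0)\to K^{\geq1}(\G,V), & (Jf)(c\otimes b)&=\sum_{\gamma\in\G/\G_P}\gamma\,\iota f\bigl(\pi(\gamma^{-1}c)\otimes\theta(\gamma^{-1}b)\bigr),\\
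I&\colon K^{\geq1}(\G,V)\to K(\G_M,V_0), & (If)(c\otimes b)&=\varphi f\bigl(\sigma(c)\otimes b\bigr).
\end{align*}
The sum is finite, because a parabolic subgroup lies in at most one conjugate of $P$. The image of $J$ lies in $K^{\geq 1}$ because $C_0(M)=0$. Both are maps of double complexes, so they induce maps
\[
\tE_r^{p+1,q}(\G_M,V_0)\xrightarrow{\ J\ }E_r^{p,q}(\G,V)\xrightarrow{\ I\ }\tE_r^{p+1,q}(\G_M,V_0)
\]
that commute with the differentials.

On the first page they are as follows. For $Q\subset P$, the class $(Jy)_Q$ is obtained from $y_{Q\cap M}$ by inflation and $\iota$. It is zero if $Q$ lies in no $\G$-conjugate of $P$. Moreover,
\begin{equation}\label{eq:I}
(Ix)_R=\sum_{Q\in\mathcal F(R)}\varphi\bigl(x_Q|_{\G_R}\bigr).
\end{equation}

\begin{lem}\label{lem:criterion}
Suppose that $y\in\tE_1(\G_M,V_0)$ survives to the $r$-th page, that $d_ry\neq0$, and that $IJy=cy$ on the first page for a scalar $c\neq0$. Then $Jy$ survives to $E_r(\G,V)$ and $d_rJy\neq0$.
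\end{lem}

\begin{proof}
The class $Jy$ survives because $y$ does, and $I(d_rJy)=d_r(IJy)=c\,d_ry\neq0$.
\end{proof}

\subsection{The stabilizer of a highest weight line}

\begin{prop}\label{prop:summand}
Let $G$ be a simply connected Chevalley group and $\G=G(\Z)$. Let $V$ be irreducible of highest weight $\mu\neq0$, let $V_0\subset V$ be the highest weight line, and let $P$ be its stabilizer. Then $\tE_r(M(\Z),V_0)$ is a direct summand of $E_r(\G,V)$ for all $r\geq1$, compatibly with the differentials.
\end{prop}

\begin{proof}
The simple roots of $M$ are those orthogonal to $\mu$. A weight of $V$ agrees with $\mu$ on $A$ only if it differs from $\mu$ by roots of $M$. Its weight space then lies in the $M$-module generated by $V_0$, which is $V_0$. So $V_0$ is a full $A$-eigenspace. Let $\iota$ be the inclusion and $\varphi$ the projection along the other $A$-eigenspaces.

We compute $IJy$ by \eqref{eq:I}. Suppose that $Q\in\mathcal F(R)$ lies in $\gamma P\gamma^{-1}$, with $\gamma\in\G$. Then $(Jy)_Q$ comes from a class with values in the line $\gamma V_0$. This line is stable under $A$, since $A\subset Q$. It is therefore killed by $\varphi$ unless $\gamma V_0=V_0$, that is, unless $\gamma\in P$. So only $Q=RN_P$ contributes, and its term is $y_R$. Thus $IJ$ is the identity on the first page, and hence on all later pages.
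\end{proof}

\section{Higher differentials}\label{sec:diff}

In the first three cases $G=\Sp_{2g}$, and $e_1,\dots,e_g,f_1,\dots,f_g$ is the standard symplectic basis of $\Z^{2g}$.

\subsection{Case 1: level one, nontrivial coefficients}
Let $\G=\Sp_{2g}(\Z)$ and $1\leq m\leq g-1$. Let $V$ have highest weight
\begin{equation}\label{eq:weight}
\mu=(k_1,\dots,k_{g-m},0,\dots,0),\qquad k_1>\dots>k_{g-m}>0,\quad\text{all $k_i$ even}.
\end{equation}
In Proposition~\ref{prop:summand} we then have $M(\Z)=\{\pm1\}^{g-m}\times\Sp_{2m}(\Z)$, acting trivially on $V_0$. So $\tE(M(\Z),V_0)$ is $\tE(\Sp_{2m}(\Z),\Q)$ shifted by $g-m$ columns. By Proposition~\ref{prop:ghost},
\[
d_r\neq0\quad\text{on}\quad E_r^{\,g-m-1,\ (r-1)(2m-r)}(\G,V)\qquad(1\leq r\leq m).
\]

\subsection{Case 2: level \texorpdfstring{$N\geq2$}{N>1}, trivial coefficients}
Let $g\geq2$, let $\G$ be the principal congruence subgroup of level $N\geq2$, and let $P$ be the stabilizer of $\Q e_1$. Then $M=\GL_1\times\Sp_{2g-2}$. Take $V=V_0=\Q$ and $y=\kappa_{g-1,r-1}$, with $1\leq r\leq g-1$. This class lies in column $1$ of $\tE_1(\G_M,\Q)$, which involves only $R=M$.

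The set $\mathcal F(M)$ consists of $P$ and the stabilizer of $\Q f_1$. These are not $\G$-conjugate, since $f_1\not\equiv\pm e_1\pmod N$. Hence $IJy=y$. Proposition~\ref{prop:ghost} and Lemma~\ref{lem:criterion} give
\[
d_r\neq0\quad\text{on}\quad E_r^{\,0,\ (r-1)(2g-2-r)}(\G,\Q)\qquad(1\leq r\leq g-1).
\]

\subsection{Case 3: level one, trivial coefficients}
Let $\G=\Sp_{2g}(\Z)$ and $V=V_0=\Q$. The two parabolic subgroups of Case~2 are now conjugate, and their terms in \eqref{eq:I} cancel. We replace $\GL_1$ by $\GL_3$, for which the two corresponding terms add. Write $g=m+3$ with $m\geq1$, and let $P$ be the stabilizer of $\langle e_1,e_2,e_3\rangle$. Then $M=\GL_3\times\Sp_{2m}$.

Let $B\subset\GL_3$ be the upper triangular subgroup. An automorphism of the integral Heisenberg group acts on its $H^3$ by the square of its determinant on the abelianization, hence trivially. So $H^3(B(\Z))$ is a line. Choose a generator $\nu\in\tE_1^{3,3}(\GL_3(\Z),\Q)$.

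The terms $\tE_1^{p,q}(\GL_3(\Z),\Q)$ vanish unless $p\leq3$ and $q\leq3$, because $\GL_3(\Z)$ has virtual cohomological dimension $3$. In total degree $6$ the abutment is $H^5_c(S_{\SL_3(\Z)})=\Q$. Therefore $\nu$ is nonzero on every page. The cross product identifies $\tE_r(\G_M,\Q)$ with
\[
\tE_r(\GL_3(\Z),\Q)\otimes\tE_r(\Sp_{2m}(\Z),\Q).
\]
So for $1\leq r\leq m$, the class $y=\nu\otimes\kappa_{m,r-1}$ survives to the $r$-th page, and $d_ry\neq0$ by Proposition~\ref{prop:ghost}.

We claim that $IJy=2y$. The family $x=Jy$ is supported on the stabilizers $Q$ of isotropic flags $U_1\subset U_2\subset U_3$ with $\dim U_i=i$. For such a group, $x_Q$ is the product of the pullback of $\nu$ through the action on $U_3$ and the pullback of $\kappa_{m,r-1}$ through the action on $U_3^\perp/U_3$.

The Levi subgroups of these $Q$ are conjugate to $\GL_1^3\times\Sp_{2m}$. Hence $(Ix)_R=0$ unless $R$ is conjugate to $B\times\Sp_{2m}$, and we may take $R=B\times\Sp_{2m}$. Then $c_R=\{t_1>t_2>t_3\}\subset\R^3$, and $\mathcal F(R)$ is the set of chambers into which the hyperplanes $t_i=0$ and $t_i=-t_j$ cut this cone. For each chamber, $U_3$ is spanned by the $e_i$ with $t_i>0$ and the $f_i$ with $t_i<0$.

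If both signs occur, then $\G_R$ preserves a decomposition of $U_3$ into a plane and a line, as well as a complete flag. It therefore acts on $U_3$ through a virtually cyclic group, and $\nu$ pulls back to zero.

The remaining chambers are $t_1>t_2>t_3>0$ and $0>t_1>t_2>t_3$. The first contributes $y_R$. The second is the image of the first under the element $w\in\G$ given by
\[
e_i\mapsto f_{4-i},\qquad f_i\mapsto-e_{4-i}\qquad(i=1,2,3)
\]
and fixing the other basis vectors. This element normalizes $R$ and commutes with $\Sp_{2m}$. It induces an automorphism of the Heisenberg group in $B(\Z)$, so it fixes $\nu$. On $\fa_R$ it acts by $(t_1,t_2,t_3)\mapsto(-t_3,-t_2,-t_1)$, which preserves the orientation. By the equivariance of $x$, the second chamber also contributes $y_R$. This proves the claim, and Lemma~\ref{lem:criterion} gives
\[
d_r\neq0\quad\text{on}\quad E_r^{\,2,\ 3+(r-1)(2g-6-r)}(\G,\Q)\qquad(1\leq r\leq g-3).
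\]

\subsection{Case 4: the group \texorpdfstring{$\SL_4(\Z)$}{SL(4,Z)}}
Let $\G=\SL_4(\Z)$. We show that $d_2\neq0$ both in $E(\G,\Q)$ and in $\tE(\G,\Q)$.

Let $B$ be the upper triangular subgroup, and let $z\in H_2(\G_B)$ be the class of the group $\Z^2$ generated by the elementary matrices $u_{12}$ and $u_{34}$. The matrix entries in positions $(1,2)$ and $(3,4)$ are homomorphisms on the unipotent radical. Their cup product is invariant under the diagonal matrices in $\G$ and is nonzero on $z$. So $z\neq0$.

The class $z$ dies in each of the three standard parabolic subgroups of parabolic rank two. For the block types $(2,1,1)$ and $(1,1,2)$, it passes through the group $H_2(\SL_2(\Z)\times\Z)=0$. For the subgroup $Q$ of type $(1,2,1)$, it passes through the $\SL_2(\Z)$-coinvariants of $H_2(\G_{N_Q})$. By Nomizu's theorem this homology group is an algebraic representation of the middle $\SL_2$. Our class has weight $t^{-2}$ for $\mathrm{diag}(1,t,t^{-1},1)$, so it is zero in the coinvariants.

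Thus $z$ annihilates the image of $d_1$ in $E_1^{2,2}=H^2(\G_B)$, and
\[
E_2^{2,2}=\tE_2^{3,2}\neq0 .
\]
By \cite{LS}, the rational cohomology of $\G$ lies in degrees $0$ and $3$. As $\dim X=9$, duality gives $H^5_c(S_\G)=0$, and hence $H^4(\partial S_\G)=0$. So the displayed group dies in both spectral sequences. It lies in the last column and $\tE_1^{0,4}=0$, so in both it is hit by $d_2$.

\subsection{Case 5: the other Chevalley groups}
Let $G\neq\SL_4$ be a simple, simply connected Chevalley group of rank at least three, with simple roots $\Delta$. Its Dynkin diagram has a proper subdiagram $\Theta$ of type $C_2$ or $A_3$. Let $M$ be the corresponding standard Levi subgroup. Its derived group $M'$ is $\Sp_4$ or $\SL_4$. By Proposition~\ref{prop:ghost} or by Case~4, $d_2\neq0$ in $\tE(M'(\Z),\Q)$.

The fundamental weights $\varpi_\alpha$ with $\alpha\notin\Theta$ identify $M(\Z)/M'(\Z)$ with $\{\pm1\}^{\Delta\setminus\Theta}$. By Shapiro's lemma, $\tE(M'(\Z),\Q)$ is a shift of $\bigoplus_\varepsilon\tE(M(\Z),\varepsilon)$, where $\varepsilon$ runs over the characters of this quotient. Choose $\varepsilon$ for which $d_2\neq0$. Then choose $n_\alpha\in\{1,2\}$ so that $\mu=\sum_{\alpha\notin\Theta}n_\alpha\varpi_\alpha$ restricts to $\varepsilon$ on $M(\Z)$. For the representation $V$ of highest weight $\mu$, Proposition~\ref{prop:summand} shows that $d_2\neq0$ in $E(G(\Z),V)$.

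\subsection{A summary of the higher differentials}
Cases 1, 2 and 3 prove the following.

\begin{thm}\label{thm:siegel}
Let $g\geq2$. The differential $d_r$ of \eqref{eq:ss} is nonzero in each of the following situations.
\begin{enumerate}
\item $\G=\Sp_{2g}(\Z)$, the highest weight of $V$ is as in \eqref{eq:weight}, and $1\leq r\leq m$. This includes $V=\Sym^k\Q^{2g}$ with $k>0$ even and $1\leq r\leq g-1$.
\item $\G\subset\Sp_{2g}(\Z)$ is the principal congruence subgroup of level $N\geq2$, $V=\Q$, and $1\leq r\leq g-1$.
\item $\G=\Sp_{2g}(\Z)$, $V=\Q$, and $1\leq r\leq g-3$.
\end{enumerate}
\end{thm}

By transfer, the same differentials are nonzero for every subgroup of finite index in $\G$. Since \eqref{eq:ss} has at most two columns in rank at most two, Cases 4 and 5 give the second result.

\begin{thm}\label{thm:chev}
Let $G$ be a simple, simply connected Chevalley group. The spectral sequence $E(G(\Z),V)$ degenerates at $E_2$ for every irreducible representation $V$ of $G$ if and only if $G$ has rank at most two.
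\end{thm}

\section{Regular highest weights}\label{sec:regular}

\subsection{Main result on regular weights}
All the highest weights used in Section~\ref{sec:diff} lie on a wall of the dominant chamber. This cannot be avoided.

\begin{thm}\label{thm:regular}
Let $G$ be a connected semisimple group over $\Q$ and $\G$ a congruence subgroup. Let $V$ be an irreducible complex algebraic representation with regular highest weight $\mu$. Then $\tE(\G,V)$ and $E(\G,V)$ degenerate at the second page. In particular, $H^\bullet(\G,V)$ contains no ghost classes.
\end{thm}

\subsection{General strategy}
We decompose $\tE$ according to cuspidal support, and show that the second page of each summand lies in a single column. The input is the description of Eisenstein cohomology for regular weights, due to Schwermer \cite{Sch}, Franke \cite{Fr98} and Li--Schwermer \cite{LiS}. Lemma~\ref{lem:iso} states it in the form that we need.

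\subsection{Cuspidal support}
Let $\fg$ be the Lie algebra of $G(\R)$ and $K_\infty$ a maximal compact subgroup. Let $\cA_P$ be the space of automorphic forms on $N_P(\A)M_P(\Q)\backslash G(\A)$. The constant term and the inclusion give maps
\[
C^\infty\bigl(P(\Q)\backslash G(\A)\bigr)\longrightarrow C^\infty\bigl(N_P(\A)M_P(\Q)\backslash G(\A)\bigr)\longleftarrow\cA_P .
\]
Both induce isomorphisms on $(\fg,K_\infty)$-cohomology with coefficients in $V$. For the first this is Nomizu's theorem, and for the second it is Franke's theorem \cite[Theorem 18]{Fr98} for $M_P$. These maps turn restriction to a smaller parabolic subgroup into the constant term. Hence $\tE(\G,V)$ is a direct summand of the spectral sequence of the double complex
\begin{equation}\label{eq:aut}
\bigoplus_{P\text{ standard}}C^\bullet(\fg,K_\infty;\cA_P\otimes V),
\end{equation}
in which $P$ lies in column $\dim\fa_P$.

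The spaces $\cA_P$ decompose according to cuspidal support, compatibly with constant terms \cite[Chapter III]{MW}, \cite{FS}. So \eqref{eq:aut} is a direct sum over the $G(\Q)$-conjugacy classes of pairs $(L,\tau)$. Here $L$ is a Levi subgroup and $\tau$ is a cuspidal automorphic representation of $L(\A)$, not necessarily unitary. We use normalized induction.

Fix a pair that contributes to cohomology, and let $\Lambda\in\fa_L^*$ be the real part of the central exponent of $\tau$. By Wigner's lemma, the infinitesimal character of $\tau$ is conjugate to that of the dual of $V$, so it is regular for $G$. Therefore no nontrivial element of $N_G(L)(\Q)/L(\Q)$ fixes $\tau$.

For a parabolic subgroup $P\supset L$, let $\cA(P)\subset\cA_P$ consist of the forms whose cuspidal support is the $M_P(\Q)$-conjugacy class of $(L,\tau)$. Put
\[
H(P)=H^\bullet(\fg,K_\infty;\cA(P)\otimes V).
\]
By the previous paragraph, the triples $(P,L,\tau)$ are pairwise nonconjugate. The summand of the first page attached to $(L,\tau)$ is thus the complex
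\begin{equation}\label{eq:fan}
\bigoplus_{P\supset L}H(P).
\end{equation}
Its differential is the signed sum of the maps $H(P)\to H(P')$ given by constant terms, where $L\subset P'\subset P$ and $P'$ is maximal in $P$.

\subsection{Dominant constant terms}
We use the inner product on $\fa_L^*$ given by the Killing form.

\begin{lem}\label{lem:iso}
Let $Q\subset P$ be a parabolic subgroup with Levi subgroup $L$. Suppose that $(\Lambda,\alpha)\geq0$ for all roots $\alpha$ of $\fa_L$ in $N_Q\cap M_P$. Then $H(P)\to H(Q)$ is an isomorphism.
\end{lem}

\begin{proof}
We apply Franke's filtration to $M_P$; see \cite[Theorem 14]{Fr98}, and \cite{Gr} for the version with fixed cuspidal support. It is a finite filtration of $\cA(P)$, defined by the exponents of constant terms. Eisenstein series identify its quotients with sums of modules
\[
\Ind_R^G\bigl(\Pi\otimes\Sym(\fa_{R,\C}^*)\bigr).
\]
Here $R\subset P$, and $\Pi$ is a discrete automorphic representation of $M_R(\A)$, twisted by an exponent that is dominant for $M_P$.

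The cuspidal $\Pi$ account for the top quotient, which is $\cA(Q)$. Forms in the lower steps have no cuspidal exponent that is dominant for $M_P$, so they map to zero in $\cA(Q)$. The $\cA(Q)$-component of the constant term of an Eisenstein series induced from $\tau$ is its inducing section, since no nontrivial Weyl element fixes $\tau$. So $\cA(P)\to\cA(Q)$ is surjective, and its kernel is filtered by modules as above with $\Pi$ not cuspidal.

These modules have no cohomology. Indeed, by \cite[III.3.3]{BW}, nonzero cohomology would make $\Pi_\infty$ cohomological for the highest weight $w(\mu+\rho)-\rho$ of $M_R$, where $w$ is a Kostant representative. This weight is regular, because
\[
\langle w(\mu+\rho)-\rho,\beta^\vee\rangle=\langle\mu+\rho,w^{-1}\beta^\vee\rangle-1\geq1
\]
for each simple root $\beta$ of $M_R$ over $\C$. Then $\Pi_\infty$ is essentially tempered \cite{VZ}, and so $\Pi$ is cuspidal by Wallach's theorem \cite{Wa}.
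\end{proof}

\subsection{Proof of Theorem~\ref{thm:regular}}
Choose $\Lambda'\in\fa_L^*$ orthogonal to no root, and so close to $\Lambda$ that $(\Lambda',\alpha)>0$ implies $(\Lambda,\alpha)\geq0$. Call a root $\alpha$ of $\fa_L$ positive or negative according to the sign of $(\Lambda',\alpha)$.

For $P\supset L$, let $Q(P)\subset P$ be the parabolic subgroup with Levi subgroup $L$ whose roots are the roots in $N_P$ and the positive roots in $M_P$. By Lemma~\ref{lem:iso}, $H(P)\to H(Q(P))$ is an isomorphism. Let $n(P)$ be the number of negative roots in $N_P$. The set of these roots determines $Q(P)$ and is determined by it. So if $P'\subset P$, then $n(P')\geq n(P)$, with equality exactly when $Q(P')=Q(P)$.

Filter \eqref{eq:fan} by $n$. The associated graded complex is the direct sum, over the parabolic subgroups $Q$ with Levi subgroup $L$, of the complexes
\[
\bigoplus_{P:\ Q(P)=Q}H(P).
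\]
The groups $P$ in this sum correspond to the subsets of $\Delta_Q^+$, the set of those simple roots of $Q$ that are positive. All the terms are compatibly isomorphic to $H(Q)$. So this complex is the tensor product of $H(Q)$ with the augmented chain complex of the simplex on $\Delta_Q^+$, and it is exact unless $\Delta_Q^+$ is empty. In that case it is $H(Q)$, placed in column $\dim\fa_L$.

Thus the second page of each summand of \eqref{eq:aut} lies in one column, and $\tE(\G,V)$ degenerates at the second page. By Lemma~\ref{lem:depth} there are no ghost classes.

Finally, the inclusion $K^{\geq1}\subset K$ induces maps $E_r^{p,q}\to\tE_r^{p+1,q}$, which are bijective for $r=2$ and $p\geq1$. Suppose that they are bijective for $p\geq1$ on some page $r\geq2$. The differential $d_r$ of $E$ takes values in columns $p\geq2$, and $d_r=0$ in $\tE$. So $d_r=0$ in $E$, and the maps remain bijective for $p\geq1$ on the next page. By induction, $E(\G,V)$ degenerates at $E_2$. \qed

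\begin{thebibliography}{99}

\bibitem{AMP} A.~Ash, J.~Miller and P.~Patzt, \emph{Hopf algebras, Steinberg modules, and the unstable cohomology of $SL_n\Z$ and $GL_n\Z$}, arXiv:2404.13776.

\bibitem{BHHM} J.~Bajpai, G.~Harder, I.~Horozov and M.~Moya Giusti, \emph{Boundary and Eisenstein cohomology of $\SL_3(\Z)$}, Math. Ann. 377 (2020), 199--247.

\bibitem{Bo} A.~Borel, \emph{Cohomology and spectrum of an arithmetic group}, in: Operator algebras and group representations I, Pitman, 1984, 28--45.

\bibitem{BS} A.~Borel and J.-P.~Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. 48 (1973), 436--491.

\bibitem{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{CMOP} S.~Canning, S.~Molcho, D.~Oprea and R.~Pandharipande, \emph{Tautological projection for cycles on the moduli space of abelian varieties}, arXiv:2401.15768.

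\bibitem{CLT} C.~Curtis, G.~Lehrer and J.~Tits, \emph{Spherical buildings and the character of the Steinberg representation}, Invent. Math. 58 (1980), 201--210.

\bibitem{De} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974), 5--77.

\bibitem{Fr98} J.~Franke, \emph{Harmonic analysis in weighted $L_2$-spaces}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998), 181--279.

\bibitem{Fr08} J.~Franke, \emph{A topological model for some summand of the Eisenstein cohomology of congruence subgroups}, in: Eisenstein series and applications, Progr. Math. 258, Birkh\"auser, 2008, 27--85.

\bibitem{FS} J.~Franke and J.~Schwermer, \emph{A decomposition of spaces of automorphic forms, and the Eisenstein cohomology of arithmetic groups}, Math. Ann. 311 (1998), 765--790.

\bibitem{vdG} G.~van der Geer, \emph{Cycles on the moduli space of abelian varieties}, in: Moduli of curves and abelian varieties, Aspects Math. E33, Vieweg, 1999, 65--89.

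\bibitem{GP} M.~Goresky and W.~Pardon, \emph{Chern classes of automorphic vector bundles}, Invent. Math. 147 (2002), 561--612.

\bibitem{Gr} H.~Grobner, \emph{Residues of Eisenstein series and the automorphic cohomology of reductive groups}, Compos. Math. 149 (2013), 1061--1090.

\bibitem{Ha90} G.~Harder, \emph{Some results on the Eisenstein cohomology of arithmetic subgroups of $\GL_n$}, in: Lecture Notes in Math. 1447, Springer, 1990, 85--153.

\bibitem{Ha23} G.~Harder, notes on the differential $d_2^{r-3,\bullet}\colon E_2^{r-3,\bullet}\to E_2^{r-1,\bullet-1}$, October 2023, \url{https://www.math.uni-bonn.de/people/harder/Manuscripts/Eisenstein/Talk-Paderborn.pdf}.

\bibitem{HZ} M.~Harris and S.~Zucker, \emph{Boundary cohomology of Shimura varieties II}, Invent. Math. 116 (1994), 243--308; \emph{III}, M\'em. Soc. Math. Fr. 85 (2001).

\bibitem{Ho} I.~Horozov, \emph{Computations of cohomology of arithmetic groups, Part 1}, arXiv:2609.28869.

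\bibitem{LS} R.~Lee and R.~H.~Szczarba, \emph{On the torsion in $K_4(\Z)$ and $K_5(\Z)$}, Duke Math. J. 45 (1978), 101--129.

\bibitem{LiS} J.-S.~Li and J.~Schwermer, \emph{On the Eisenstein cohomology of arithmetic groups}, Duke Math. J. 123 (2004), 141--169.

\bibitem{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

\bibitem{MG} M.~Moya Giusti, \emph{Ghost classes in the cohomology of the Shimura variety associated to $\mathrm{GSp}_4$}, Proc. Amer. Math. Soc. 146 (2018), 2315--2325.

\bibitem{Mu} D.~Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. 42 (1977), 239--272.

\bibitem{PP} U.~Pal and S.~Payne, \emph{A Hopf algebra action on the cohomology of moduli of abelian varieties}, arXiv:2611.25187.

\bibitem{Re} M.~Reeder, \emph{The Steinberg module and the cohomology of arithmetic groups}, J. Algebra 141 (1991), 287--315.

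\bibitem{Sch} J.~Schwermer, \emph{Eisenstein series and cohomology of arithmetic groups: the generic case}, Invent. Math. 116 (1994), 481--511.

\bibitem{Su} D.~Sullivan, \emph{La classe d'Euler r\'eelle d'un fibr\'e vectoriel \`a groupe structural $\SL_n(\Z)$ est nulle}, C. R. Acad. Sci. Paris 281 (1975), A17--A18.

\bibitem{VZ} D.~Vogan and G.~Zuckerman, \emph{Unitary representations with non-zero cohomology}, Compositio Math. 53 (1984), 51--90.

\bibitem{Wa} N.~Wallach, \emph{On the constant term of a square integrable automorphic form}, in: Operator algebras and group representations II, Pitman, 1984, 227--237.

\end{thebibliography}

\end{document}
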